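\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newcommand{\MWPM}{\textsc{mwpm}}
\newcommand{\Liq}{\textsc{Liquidationist}}
\newcommand{\addleaf}{\mathsf{addleaf}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\request}{\mathsf{request}}

\title{Edmonds' Search at the Speed of Dijkstra's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one search of Edmonds' weighted matching algorithm can be carried out in
linear time, apart from $O(n)$ insert and delete-min operations and $O(m)$ decrease-key
operations on an ordinary priority queue. Here $n$ and $m$ count vertices and edges, and
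the weights are integers that fit in a machine word. Dijkstra's algorithm makes the same
demands on its queue. This answers a question of Duan, Pettie, and Su. It gives a
deterministic search running in $O(m+n\log\log n)$ time, improving both Gabow's
$O(m+n\log n)$ bound from 1990 and the $O(m\log\log n)$ bound of Duan, Pettie, and Su.
\end{abstract}

\section{Introduction}

Edmonds' algorithm~\cite{Edmonds} finds a maximum weight perfect matching (\MWPM) of a
general graph by a sequence of \emph{searches}, each of which adjusts a dual solution
until an augmenting path becomes tight. The same search is a subroutine of the scaling
algorithms~\cite{G85,GT91,DPS}. On a bipartite graph it is Dijkstra's algorithm, so it
takes $O(m+nq)$ time given a priority queue with constant-time decrease-key and
$O(q)$-time insert and delete-min. One may take $q=\log n$ for real keys~\cite{FT} and
$q=\log\log n$ for integer keys~\cite{Tho04}.

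General graphs have been slow to catch up; see Table~\ref{tab}. A long line of work ended
with Gabow's $O(m+n\log n)$ search~\cite{G90,G18}, which matches the bipartite bound for
real weights. Its $n\log n$ term comes from a special structure for scheduling new
blossoms, and it does not shrink when the queue gets faster. Duan, Pettie, and
Su~\cite{DPS} gave an implementation that accepts any queue, but it may call delete-min
once per edge. They asked whether $O(m+nq)$ time is attainable on general graphs.
We prove that it is.

\begin{theorem}\label{thm:main}
On a word RAM, Edmonds' search on an integer-weighted graph can be executed
deterministically in $O(m+n)$ time, plus the time for $O(n)$ insert, $O(n)$ delete-min,
and $O(m)$ decrease-key operations on one integer priority queue. In particular, it can be
executed in $O(m+n\log\log n)$ time.
\end{theorem}

\begin{table}[t]
\centering\small
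\begin{tabular}{|c|l|l|}
\hline
Year & Authors & Time for one search\\\hline
1976 & Gabow~\cite{G76}, Lawler~\cite{Lawler} & $n^2$\\
1982 & Galil, Micali \& Gabow~\cite{GMG} & $m\log n$\\
1989 & Gabow, Galil \& Spencer~\cite{GGS} & $m\log\log\log_{2+m/n}n+n\log n$\\
1990 & Gabow~\cite{G90,G18} & $m+n\log n$\\
2017 & Duan, Pettie \& Su~\cite{DPS} & $m\log\log n$\hfill\textsc{integer weights}\\
     & & $m\sqrt{\log\log n}$\qquad\hfill\textsc{randomized, integer weights}\\\hline
\multicolumn{2}{|c|}{\textbf{new}} & $m+n\log\log n$\hfill\textsc{integer weights}\\\hline
\end{tabular}
\caption{Implementations of Edmonds' search on general graphs. The randomized bound
remains the smallest when $m=o(n\sqrt{\log\log n})$.}\label{tab}
\end{table}

Two bounds for \MWPM{} follow. Edmonds' algorithm runs in $O(mn+n^2\log\log n)$ time.
The simpler of the two scaling algorithms of~\cite{DPS}, \Liq, runs in
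$O((m+n\log\log n)\sqrt n\log(nN))$ time for weights at most $N$.

These results fall short of the largest question in the area. Minimum cost
flow~\cite{CKLPPS} and maximum cardinality matching in general graphs~\cite{OpenAI}
(see also~\cite{LLZ}) now have almost-linear algorithms, and one would like the same for
\MWPM. We do not obtain such an algorithm, and we do not improve the
$O(m\sqrt n\log(nN))$ bound of~\cite{DPS} for the whole problem. Our improvement is to the
individual search.

\subsection{Terminology}

The graph is $G=(V,E)$, with weights $w$ and current matching $M$. We call a vertex
\emph{free} when $M$ does not cover it. The machine is a word RAM with multiplication and
$\Omega(\log n)$-bit words. Weights and dual values occupy $O(1)$ words. In a rooted tree,
$p(v)$ is the parent of $v$. If $a$ is an ancestor of $x$, then $[x,a]$ is the set of
edges on the path between them, which we call a \emph{vertical path}.

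\subsection{Scheduling Blossoms}

A search grows a forest whose nodes are labeled inner or outer. Every edge between two
outer nodes will become tight at a known time, and will then close an odd cycle. There may
be $\Omega(m)$ such edges, yet fewer than $n$ of them ever form a blossom. The others
become useless because their ends are merged first. A queue of \emph{edges} pays one
delete-min to discover each useless edge.

We queue \emph{tree paths} instead. Each edge asks that the tree path between its ends be
contracted at a certain time. We write that path as a union of $O(1)$ standard pieces, and
let each piece remember the earliest request that uses it. A new edge then costs only a few
decrease-key operations. A piece that has been extracted is contracted for the rest of the
search, so it never comes back. There are $O(n)$ long pieces. The short pieces are more
numerous, but they fall into groups of size $O(\log^2 n)$, inside which heap operations take
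constant time.

Several ingredients are borrowed. The supporting tree, and the splitting of an edge at the
nearest common ancestor of its ends, are due to Gabow~\cite{G90,G18}. Our handling of grow
and dissolve steps follows~\cite{G85,DPS}. Covering tree paths by a few fixed pieces goes
back to Chazelle~\cite{Chazelle} and to Alon and Schieber~\cite{AS}. Our version combines
small clusters, as in~\cite{GT85,G17}, with overlapping jumps, as in~\cite{BFC}. The new
step is to make the pieces the items of the queue and to charge delete-mins to them.

\subsection{Organization}

Section~\ref{sec:primer} recalls the search and lists the data structures that we cite.
Section~\ref{sec:paths} solves the scheduling problem on a growing tree.
Section~\ref{sec:impl} proves Theorem~\ref{thm:main}, and Section~\ref{sec:apps} applies it
to \MWPM.

\section{A Primer on Edmonds' Search}\label{sec:primer}

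A single vertex is a trivial blossom and is its own \emph{base}. A nontrivial blossom $B$
is the union of an odd number $\ell\ge3$ of disjoint blossoms $A_0,\dots,A_{\ell-1}$, its
\emph{children}. They are joined in a cycle by edges $e_i\in A_i\times A_{i+1}$, with
indices modulo $\ell$, and $e_i\in M$ exactly when $i$ is odd. The base of $B$ is the base
of $A_0$. It is the only vertex of $B$ that is not matched inside $B$.

The algorithm keeps a laminar family $\Omega$ of blossoms, which contains the trivial ones
and the children of each of its members. Thus $|\Omega|<2n$. Its maximal members are the
\emph{root blossoms}. Given values $y$ on vertices and $z$ on nontrivial members of
$\Omega$, the \emph{slack} of an edge $uv$ is $yz(uv)-w(uv)$, where
\[
yz(uv)=y(u)+y(v)+\sum_{B\in\Omega\,:\,u,v\in B}z(B).
\]

\begin{property}[Complementary Slackness]\label{prop:cs}
All $w(e)$ and $z(B)$ are even integers, all $y(v)$ are integers, and $z\ge0$. Every slack
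is nonnegative. Matched edges and the cycle edges of blossoms in $\Omega$ have slack zero.
\end{property}

A search starts from Property~\ref{prop:cs} and a set $F$ of free vertices whose $y$-values
have equal parity. It maintains an alternating forest whose nodes are root blossoms. The
root blossoms containing the vertices of $F$ are the roots of its trees. Nodes at even depth
are \emph{outer}, nodes at odd depth are \emph{inner}, and all other root blossoms are
\emph{unreached}. Vertices inherit these labels.

In one unit of \emph{time}, $y$ falls by 1 on outer vertices and rises by 1 on inner
vertices, while $z$ rises by 2 on nontrivial outer nodes and falls by 2 on nontrivial inner
nodes. Time advances only while none of the following steps applies. Simultaneous steps may
be taken in any order.

\begin{description}[itemsep=2pt]
\item[Grow.] An edge $uv$ has slack zero, $u$ is outer, and $v$ lies in an unreached root
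blossom $B$. If the base of $B$ is free, an augmenting path has been found. Otherwise $B$
becomes an inner node, and the root blossom matched to $B$ becomes its outer child.
\item[Dissolve.] A nontrivial inner node $B$ has $z(B)=0$. It is replaced by its children.
Those on the even-length side of its cycle, from the child at which the forest enters $B$ to
the child $A_0$, become alternately inner and outer. The rest become unreached.
\item[Shrink.] An edge between two distinct outer nodes has slack zero. If they lie in
different trees, an augmenting path has been found. Otherwise the cycle that the edge closes
becomes a new outer blossom, with $z=0$.
\end{description}

The search ends when it finds an augmenting path, when a prescribed time is reached, or
when no step can ever apply. It is classical that this procedure preserves
Property~\ref{prop:cs}, and that in the last case no augmenting path starts in
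$F$~\cite{Edmonds,G18}. Note that an outer vertex remains outer. Hence every inner or
unreached root blossom belongs to the initial family $\Omega_0$.

\subsection{Cited Data Structures}

We use the following deterministic structures. In (D1)--(D3), any $k$ operations on $n$
elements take $O(k+n)$ time in total.

\begin{enumerate}[label=(D\arabic*),itemsep=2pt]
\item On a rooted tree that grows by new leaves, return the nearest common ancestor of two
nodes~\cite{G17}, or the ancestor of a node at a given depth~\cite{AH}.
\item On such a tree, \emph{mark} an edge, or return the highest ancestor of a node that is
joined to it by marked edges~\cite{GT85}.
\item Starting from one list of integer keys, split a list in two, decrease a key, find the
list containing an element, or find a minimum key of a list~\cite{Tho99}. This is the
split-findmin structure of~\cite{G85}; see also~\cite[\S5.1]{DPS}.
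\item Maintain a set of $O(\log^2n)$ integers under insert, delete, search, and find-min, in
constant time per operation and linear space~\cite{PT}; see also~\cite{FW}.
\item Maintain a priority queue of $n$ integers with constant-time insert and decrease-key
and $O(\log\log n)$-time delete-min~\cite{Tho04}.
\end{enumerate}

\section{Scheduling Path Contractions}\label{sec:paths}

Let $T$ be a rooted tree that starts as one node and grows to at most $n$ nodes. A client
issues three kinds of operations.
\begin{itemize}[itemsep=1pt]
\item[] $\addleaf(u,v)$: attach a new node $v$ to $u$ by an unmarked edge.
\item[] $\mk(v)$: mark the edge from $v$ to $p(v)$, which must be unmarked.
\item[] $\request(u,v,t)$: record a \emph{request} with key $t$ for the path from $u$ to $v$.
\end{itemize}
A path is \emph{live} while it has an unmarked edge, and \emph{dead} afterwards. A request
is live when its path is. By (D2), liveness can be tested in constant amortized time.

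Our structure places items in a priority queue $Q$, which the client may use for other
purposes too. It never deletes an item. Instead an item may become \emph{void}, which is
permanent and can be tested in constant amortized time. It maintains the following.

\begin{property}[Faithful Queue]\label{prop:queue}
Every non-void item of the structure has a \emph{witness}, a live request with the same key,
which can be retrieved in constant time. For every live request, $Q$ contains a non-void
item whose key is no larger.
\end{property}

Only the client calls delete-min, and it obeys one rule. After extracting a non-void item of
the structure, it either halts or marks all remaining edges on the path of the witness,
before making any further request or extraction. Property~\ref{prop:queue} is not required
while this marking is in progress.

\begin{theorem}\label{thm:paths}
If there are $m$ requests, then Property~\ref{prop:queue} can be maintained in $O(m+n)$
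time, plus at most $5n$ insertions and $O(m)$ decrease-key operations on $Q$.
\end{theorem}

\subsection{Clusters and Pieces}

Let $s=\max\{2,\lceil\log_2n\rceil\}$. We partition the nodes of $T$ into connected
\emph{clusters} of at most $s$ nodes. A cluster with exactly $s$ nodes is \emph{full}. The
root starts the first cluster. A new leaf joins the cluster of its parent unless that
cluster is full, in which case it starts a new one. The \emph{head} $h(v)$ is the highest
node of the cluster of $v$. It never changes.

The parent of a head always lies in a full cluster. The heads of full clusters therefore
form a tree $T^*$, in which the parent of $g$ is $h(p(g))$. A cluster has no clusters below
it at the moment it fills, so $T^*$ also grows by new leaves. It has at most $n/s$ nodes.
We run (D1) on both $T$ and $T^*$.

A \emph{piece} is a nonempty vertical path of one of three kinds.
\begin{enumerate}[itemsep=1pt]
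\item A \emph{local} piece has both ends in one cluster.
\item A \emph{link} is the single edge $[g,p(g)]$, where $g$ is a head.
\item A \emph{jump} is a path $[g,g']$, where $g\in T^*$ and $g'$ is its $2^j$-th ancestor in
$T^*$ for some $j\ge0$.
\end{enumerate}
There are at most $n$ links and at most $(n/s)(s+1)\le2n$ jumps. We index them by $g$ and by
$(g,j)$, in arrays of total size $O(n)$. Each cluster has fewer than $s^2$ local pieces.

\begin{lemma}\label{lem:cover}
Every path of $T$ is the union of at most $14$ pieces, which can be found in constant
amortized time.
\end{lemma}

\begin{proof}
Split the path at the nearest common ancestor of its ends. It suffices to write a vertical
path $[x,a]$ as the union of seven pieces. Empty paths are dropped below.

If $h(x)=h(a)$, the path is local. Otherwise it begins with the local piece $[x,h(x)]$ and
the link from $h(x)$ to $x_1=p(h(x))$. If $h(x_1)=h(a)$, what remains is local.

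Suppose not. The clusters of $x_1$ and $a$ both have a cluster below them, so both are full,
and $h(a)$ is a proper ancestor of $g_1=h(x_1)$ in $T^*$. Let $g$ be the child of $h(a)$ in
$T^*$ that is an ancestor of $g_1$, possibly $g_1$ itself. The path from $x$ first meets the
cluster of $a$ at $p(g)$. Thus the rest of the path is
\[
[x_1,g_1]\;\cup\;[g_1,g]\;\cup\;[g,p(g)]\;\cup\;[p(g),a].
\]
The first and last terms are local and the third is a link. Let $d$ be the distance from
$g_1$ to $g$ in $T^*$. If $d>0$, put $j=\lfloor\log_2d\rfloor$, and let $g_2$ be the
$(d-2^j)$-th ancestor of $g_1$ in $T^*$. Since $2^j\le d<2^{j+1}$, the jumps $(g_1,j)$ and
$(g_2,j)$ lie in $[g_1,g]$ and together cover it.

This takes $O(1)$ queries to (D1) and one lookup in a table of logarithms of size $n$.
\end{proof}

\subsection{The Operations}

Each live piece remembers a request of least key among those that have been \emph{offered}
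to it. The key of the piece is the key of that request.

A link or jump gets its own item in $Q$ when it receives its first offer. That item is void
exactly when the piece is dead.

Local pieces share items. Each cluster $C$ keeps a small heap $H_C$ of local pieces that have
received an offer. It holds at most one entry per piece, so it can be stored in two copies of
(D4), one ordered by piece identifier and one by the pair (key, identifier). When $H_C$ is
nonempty, $C$ has one \emph{current} item in $Q$, whose key is the minimum key of $H_C$. All
earlier items of $C$ are void.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.8in}\small
$\request(u,v,t)$: decompose the path by Lemma~\ref{lem:cover} and discard the dead pieces.
Offer the request to each remaining piece $\pi$. If $\pi$ already has a key that is at most
$t$, do nothing. Otherwise $\pi$ remembers this request, and we proceed as follows.
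\begin{itemize}[itemsep=1pt]
\item If $\pi$ is a link or jump, insert its item in $Q$ or decrease the key of that item.
\item If $\pi$ is local to $C$, insert or update its entry in $H_C$. If $H_C$ was empty,
insert a new current item for $C$. Otherwise, if the minimum key of $H_C$ has fallen,
decrease the key of the current item.
\end{itemize}
$\mk(v)$: mark the edge in (D2). If $v$ and $p(v)$ lie in one cluster $C$, then
\begin{enumerate}[itemsep=1pt]
\item declare the current item of $C$ void, if there is one;
\item while $H_C$ is nonempty and its minimum piece is dead, delete that piece;
\item if $H_C$ is still nonempty, insert a new current item for $C$.
\end{enumerate}
$\addleaf(u,v)$: update the clusters, $T^*$, (D1), and (D2).
\end{minipage}}
\caption{The three operations.}
\end{figure}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Property~\ref{prop:queue} is maintained, and decrease-key is applied only to items that are
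in $Q$.
\end{lemma}

\begin{proof}
First, the minimum piece of a nonempty $H_C$ is live after every operation. Only live pieces
are inserted or updated. A local piece of $C$ can die only when an edge inside $C$ is marked,
and that operation removes dead minima. Also, no live piece is ever removed from $H_C$.

Every non-void item thus represents a live piece, namely its own link or jump, or the minimum
of its heap. Its witness is the request remembered by that piece. The path of the witness
contains the piece, so the witness is live. It has the same key as the item.

Next, every non-void item is in $Q$. Suppose the client extracts one and does not halt. It
then marks the whole path of the witness, which kills the piece represented by the item. If
the piece is a link or jump, the item is now void. If the piece is local to $C$, then at
least one edge inside $C$ has just been marked, and this made the item void. Decrease-key is
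applied only to non-void items, so the second assertion follows.

Finally, consider a live request. One of the pieces into which it was decomposed contains an
unmarked edge. That piece has always been live, so it received the offer, and its key is at
most the key of the request. Either it has its own non-void item, or it lies in some $H_C$,
and then the key of the current item of $C$ is no larger.
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Each link or jump is inserted in $Q$ at most once, for a total of at most $3n$ insertions.
A cluster receives a new item only when it has no current item, and it loses its current item
only when one of its edges is marked. There are at most $n$ clusters and fewer than $n$
edges, so clusters cause at most $2n$ insertions.

A request makes at most 14 offers. Each offer costs constant time and at most one
decrease-key, and it adds at most one entry to a small heap. Each deletion from a small heap
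costs constant time and is charged to the offer that added the entry. All remaining work is
constant amortized time per operation. Lemma~\ref{lem:correct} completes the proof.
\end{proof}

\section{Implementing the Search}\label{sec:impl}

Write $y_0,z_0$ for the initial duals and $t$ for the current time. In $O(n)$ time we record
the base and the cycle order of each blossom in $\Omega_0$, and we build (D1) on the forest
of their nesting. We also list $V$ so that each member of $\Omega_0$ is an interval.

\subsection{Paths through Blossoms}

Let $B\in\Omega_0$ have base $b$, and let $v\in B$. We define an alternating path $P(v,b)$ of
even length. If $v=b$, it is one vertex. Otherwise let $C$ be the smallest blossom of
$\Omega_0$ containing $v$ and $b$. Then $b$ is the base of $C$, and $v$ lies in a child $A_i$
of $C$ with $i\ne0$. Walk around the cycle of $C$ from $A_i$ to $A_0$, starting with the
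matched cycle edge at $A_i$. The walk enters each visited child at one vertex and leaves it
at one vertex, where we count $v$ as the first entry and $b$ as the last exit. One of these
two vertices is the base of the child. Join them by the recursively defined path, reversed
if necessary.

\begin{lemma}\label{lem:path}
The path $P(v,b)$ can be listed in time linear in its number of vertices. Suppose $B$ is an
inner node entered at $v$, and it dissolves. Then $P(v,b)$ avoids the children that become
unreached. It meets each other child in one subpath, in the order in which these children
appear in the forest. In an inner child, that subpath is $P(v',b')$, where $v'$ is its entry
vertex and $b'$ is its base.
\end{lemma}

\begin{proof}
We find $C$ and $A_i$ with (D1). Each recursive call either outputs one vertex, or outputs
$r\ge2$ cycle edges and makes $r+1$ calls. This gives the time bound. If $v$ lies in the
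child of $B$ that contains $b$, then that child becomes inner, contains the whole path, and
is the only child that stays in the forest. Otherwise $C=B$, and the remaining claims are
immediate from the definition.
\end{proof}

\subsection{The Supporting Tree}

The alternating forest does not grow by leaves alone, because a dissolve step replaces a node
by a path. As in~\cite{G18,DPS}, we lay out that path in advance. The tree $T$ has an
artificial root $\rho$, and its other nodes are vertices of $G$. Its edges need not be edges
of $G$.

\begin{property}[Supporting Tree]\label{prop:tree}\leavevmode
\begin{enumerate}[itemsep=1pt]
\item The vertices of each outer node form a connected subtree of $T$, all of whose edges are
marked. No other edges are marked.
\item An inner node with entry $v$ and base $b$ meets $T$ in the downward path $P(v,b)$. Its
outer child is attached at $b$.
\item Unreached vertices are not in $T$.
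\item Contracting the subtrees in (1) and (2), and removing $\rho$, gives the alternating
forest.
\end{enumerate}
\end{property}

To \emph{complete} a blossom that already has a vertex in $T$, we attach each of its missing
vertices to that vertex as a leaf and mark the new edges. The tree is maintained as follows.

\begin{description}[itemsep=2pt]
\item[Start.] Attach each $f\in F$ to $\rho$, and complete its root blossom.
\item[Grow.] Let the edge be $uv$, and let $b$ be the base of the new inner node. Add the
path $P(v,b)$ below $u$, one leaf at a time. Attach the mate of $b$ to $b$, and complete the
root blossom of that mate.
\item[Dissolve.] For each child that becomes outer, mark the edges of its subpath and
complete it.
\item[Shrink.] Let the edge be $uv$, and let $a$ be the nearest common ancestor of $u$ and $v$
in $T$. If $a=\rho$, report an augmenting path and halt. Otherwise climb from $u$ and from $v$
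toward $a$, using (D2) to skip marked edges, and mark every unmarked edge below $a$ that is
met. This lists the nodes of the odd cycle in order. Then complete each inner node on the
cycle.
\end{description}

\begin{lemma}\label{lem:tree}
These updates maintain Property~\ref{prop:tree} and take $O(n)$ operations in total. Two outer
vertices lie in distinct outer nodes if and only if the path between them in $T$ is live.
\end{lemma}

\begin{proof}
The start and the grow step establish the property directly. For a dissolve step it follows
from Lemma~\ref{lem:path}.

Consider a shrink step. By part (4), the path from $u$ to $v$ in $T$ visits exactly the nodes
of the odd cycle. The highest of these is outer, since inner nodes have only one child. By
part (2), the path traverses all of $P(v',b')$ for each inner node on the cycle. Marking the
path and completing these nodes therefore turns the new blossom into one marked subtree, and
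it marks nothing else.

Each vertex is added once and each edge is marked once. A blossom is completed only when its
vertices become outer, which happens once per vertex. The total work is thus $O(n)$. By part
(1), the outer nodes are connected components of the marked edges, which proves the last
claim.
\end{proof}

\subsection{Scheduling the Steps}

When a vertex $u$ becomes outer we record $c(u)=y(u)+t$. From then on, $y(u)=c(u)-t$.

For a root blossom $B$ that is not outer, let $\Delta(B)$ be the total time that its vertices
have spent as inner vertices. This is the same for all of them, because they have been in a
common root blossom throughout the search. Then $y(v)=y_0(v)+\Delta(B)$ for $v\in B$. We store
$\Delta(B)$ as a constant when $B$ is unreached and as an offset from $t$ when $B$ is inner.
The children of a dissolving blossom inherit its current value.

The root blossoms that are not outer are lists of (D3). A dissolve step splits a list into
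the lists of the children, so there are fewer than $n$ splits in all. The key of a vertex $v$
that is not outer is
\[
\kappa(v)=\min\{\,c(u)+y_0(v)-w(uv)\;:\;uv\in E\setminus M,\ u\text{ outer}\,\},
\]
and we store an edge attaining it. Put $\kappa(B)=\min_{v\in B}\kappa(v)$. The three steps are
scheduled in a common queue $Q$.

\paragraph{Grow steps.}
The least slack of an edge from an outer vertex to an unreached root blossom $B$ is
$\kappa(B)+\Delta(B)-t$. As soon as $B$ is an unreached root blossom with $\kappa(B)$ finite,
we insert an item with key $\kappa(B)+\Delta(B)$. While $B$ remains unreached, $\Delta(B)$ is
constant, so this key can only decrease. The item becomes void when $B$ enters the forest.

\paragraph{Dissolve steps.}
When a nontrivial blossom $B$ becomes an inner node at time $t$, its dual is still $z_0(B)$.
We insert an item with key $t+z_0(B)/2$. It becomes void if $B$ is absorbed by a shrink step.

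\paragraph{Shrink steps.}
An edge $uv$ between distinct outer nodes has slack $c(u)+c(v)-2t-w(uv)$. It becomes tight at
time
\[
t(uv)=\bigl(c(u)+c(v)-w(uv)\bigr)/2 .
\]
This is an integer. Indeed, the ends of a tight edge have $y$-values of equal parity, and every
vertex of the forest is joined to $F$ by tight edges. We call $\request(u,v,t(uv))$ in the
structure of Section~\ref{sec:paths}, built on the supporting tree.

\medskip
At the start and after each step, we first update $T$, the labels, and the values $c$. We then
scan every unmatched edge $uv$ at each newly outer vertex $u$. If $v$ is in a different outer
node, we issue the request above. If $v$ is not outer, we update $\kappa(v)$. If in addition
$v$ is unreached, we insert or decrease the grow item of its root blossom as needed.

The main loop extracts the minimum item of $Q$. A void item is discarded. Otherwise we advance
$t$ to its key and take the corresponding step, unless the prescribed stopping time comes first.
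For an item of the path structure, that step is a shrink step on the edge of its witness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tree}, the live requests are exactly those for edges between distinct outer
nodes. The formulas above and Property~\ref{prop:queue} now give two facts. The key of each
non-void item is the time at which its step would apply if no other step intervened. Conversely,
each step that would eventually apply has a non-void item whose key is at most its time.

The least non-void item therefore gives a step with the earliest time, and an empty queue means
that no step can ever apply. So the algorithm is an execution of the search of
Section~\ref{sec:primer}. A shrink step either halts or marks the whole path of its witness
before any edge is scanned, so the client obeys the rule of Section~\ref{sec:paths}.

A member of $\Omega_0$ becomes an unreached root blossom at most once, either at the start or
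when its parent dissolves. It also becomes an inner node at most once. Hence there are $O(n)$
grow and dissolve items. Theorem~\ref{thm:paths} adds $O(n)$ further items. Every delete-min
removes an item, so there are $O(n)$ of these as well.

Each edge is scanned at most twice. A scan makes at most one request, $O(1)$ calls to (D3), and
$O(1)$ decrease-key operations. By Theorem~\ref{thm:paths} and Lemma~\ref{lem:tree}, all work
outside $Q$ takes $O(m+n)$ time.

At the end we recover $y$ from $c$ and $\Delta$. The final $z(B)$ is its initial value, plus
twice the time $B$ spent as an outer node, minus twice the time it spent as an inner node. Two
timestamps per blossom determine this. Augmenting, moving the bases of blossoms, and discarding
root blossoms with $z=0$ take $O(n)$ time in the usual way~\cite{G76,DPS}. Taking (D5) for $Q$
gives the bound $O(m+n\log\log n)$.
\end{proof}

\section{Consequences for Weighted Matching}\label{sec:apps}

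Assume that $G$ has a perfect matching and that the input weights lie in $\{0,\dots,N\}$.

\begin{corollary}
An \MWPM{} can be computed deterministically in $O(mn+n^2\log\log n)$ time.
\end{corollary}

\begin{proof}
Double the weights, and start with $M=\emptyset$, no nontrivial blossoms, and $y\equiv N$. Run
$n/2$ searches, each from all free vertices. These vertices always have equal $y$-values. Each
unit of time lowers the dual objective $\sum_vy(v)+\sum_Bz(B)\lfloor|B|/2\rfloor$ by $|F|$. The
objective starts at $nN$ and stays nonnegative, so all times and duals are $O(nN)$ and fit in
$O(1)$ words. The final matching is perfect and satisfies Property~\ref{prop:cs}, so it is
optimal.
\end{proof}

\begin{corollary}
The \Liq{} algorithm of~\cite{DPS} can be implemented deterministically in
$O((m+n\log\log n)\sqrt n\log(nN))$ time.
\end{corollary}

\begin{proof}
We use the analysis of~\cite[\S3]{DPS}, with its parameter $\tau$ set to $\sqrt n$. There are
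$O(\log(nN))$ scales. Each scale does $O(m\sqrt n)$ work outside its searches. It also runs
$O(\sqrt n)$ time-limited searches under Property~\ref{prop:cs} on each member of a family of
vertex-disjoint induced subgraphs. Theorem~\ref{thm:main} applies to these searches directly.

After the last scale, $O(\sqrt n\log(nN))$ vertices of $G$ are free. The working weights $w$
order perfect matchings as the input weights do, and the weights of any two perfect matchings
differ by a multiple of $n+2$. The duals satisfy $yz\ge w-2$ on all edges, and $yz\le w$ on
matched edges and blossom edges.

Put $w'=yz$ on matched edges and blossom edges, and $w'=w-2$ elsewhere. Then $w-2\le w'\le w$,
and $(2w',2y,2z)$ satisfies Property~\ref{prop:cs} with all vertex duals even. Another
$O(\sqrt n\log(nN))$ searches give a perfect matching $M$ that is optimal for $w'$. For every
perfect matching $M^*$,
\[
w(M)\ge w'(M)\ge w'(M^*)\ge w(M^*)-n .
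\]
Since $n<n+2$, the matching $M$ is optimal for $w$.
\end{proof}

\section{Conclusion}

Blossoms add only linear work to the priority queue operations of a shortest path search. Any
further improvement to Edmonds' search would carry over to single-source shortest paths in
directed graphs with nonnegative integer lengths. To see this, replace each vertex $v$ other
than the source $s$ by a matched edge $v^-v^+$ of weight zero. Replace each arc $(u,v)$ of length
$\ell$, with $v\ne s$, by an edge $u^+v^-$ of weight $-2\ell$. A search from the free vertex
$s^+$, started at $y\equiv0$, ends with $y(v^+)-y(s^+)$ equal to twice the distance from $s$ to
$v$, for every reachable $v$.

Three questions remain.
\begin{itemize}
\item Can \MWPM{} on general graphs be solved in $m^{1+o(1)}\log N$ time? Faster individual
searches cannot achieve this.
\item \Liq{} now matches the $O(m\sqrt n\log(nN))$ bound of the more involved \textsc{Hybrid}
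algorithm of~\cite{DPS} whenever $m=\Omega(n\log\log n)$. Previously this required
$m=\Omega(n\log n)$. Can it do so on all graphs?
\item Does Theorem~\ref{thm:main} hold for real weights that may only be added and compared?
Structures (D3) and (D4) are the only places outside the queue where we exploit integer keys.
\end{itemize}

\end{document}
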